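\documentclass[prl,aps,nofootinbib,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{hyperref}

\def\as{\alpha_S}
\def\Lb{{\rm L}_\beta}
\def\Lm{{\rm L}_\mu}
\def\ep{\epsilon}
\def\bp{{\bf p}}
\def\bn{{\bf n}}
\def\bj{{\bf j}}
\def\br{{\bf r}}

\begin{document}

\title{Top--pair production beyond NNLO:\\
the complete N$^3$LO double logarithm in $q\bar q\to t\bar t+X$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the coefficient of $\as^3\ln^2\beta$ in the threshold expansion of
the total cross--section for $q\bar q\to t\bar t+X$, where $\beta$ is the top
velocity. This is the highest power of $\ln\beta$ at
Next--to--Next--to--Next--to--Leading Order (N$^3$LO) that had not been
determined. It receives contributions from chromoelectric radiation off a
color--octet pair, which soft--gluon resummation does not capture and which
had only been estimated. We obtain them in closed form for either color and
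spin of the pair, and so complete the same coefficient in gluon fusion as well.
For a color singlet our formulae reproduce the known three--loop results. The
single logarithm at N$^3$LO remains open.
\end{abstract}
\maketitle

\section{Introduction}

The total top--pair cross--section is among the most precise probes of QCD at
hadron colliders. It constrains the top mass, the strong coupling and the gluon
density. The production threshold has attracted further attention since an
enhancement was observed there at the LHC
\cite{excess,Garzelli:2026,Klein:2026}.

The Next--to--Next--to--Leading Order (NNLO) correction to
$q\bar q\to t\bar t+X$ was computed by B\"arnreuther, Czakon and Mitov
\cite{BCM}, and the other partonic reactions followed \cite{NNLOrest}. The
threshold expansion at that order is known through the constant term
\cite{BCFMS,BCF}. At N$^3$LO only approximations exist
\cite{BFKS,approx,PS}. The most complete threshold expansion is that of Piclum
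and Schwinn \cite{PS}. It contains all enhanced terms for a color--singlet pair.
For a color octet, the powers of $\ln\beta$ without Coulomb enhancement are
fixed down to $\ln^3\beta$, while the coefficients of $\ln^2\beta$ and
$\ln\beta$ contain unknown terms that are estimated from the singlet. Since
$q\bar q$ annihilation produces an octet, this gap affects the whole reaction
studied in Ref.~\cite{BCM}.

In this work we compute the missing double logarithm. For singlet quarkonium the
analogous term was found by Kniehl and Penin \cite{KP}, and we follow their
separation into a hard and an ultrasoft part. The octet case has three further
features. The pair can radiate into two different color states, it can
annihilate into one gluon, and its radiation interferes with that of the
incoming partons. We treat all three. The cancellation of poles between
momentum regions allows us to avoid the unknown two--loop $1/m$ octet potential,
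and the whole derivation is analytic.

\section{Top production close to threshold}

Let $m$ be the top pole mass, $\beta=\sqrt{1-4m^2/s}$ and $\Lb=\ln\beta$. We set
$\mu_R=\mu_F=m$, use the $\overline{\rm MS}$ coupling with $N_L$ light flavors,
and write $a=\as/4\pi$ and $\beta_0=11C_A/3-2N_L/3$. In each channel the
partonic cross--section reads:
\begin{equation}
\hat\sigma = b\,\pi\beta\,{\as^2\over m^2}
\Big\{1+\sum_{n\ge1}a^n f^{(n)}(\beta)\Big\}\, ,
\label{eq:sigma}
\end{equation}
with $b=1/9,\,5/192,\,1/96$ for $q\bar q$, $gg_{\bf 8}$ and $gg_{\bf 1}$. The
prefactor is the leading power of the Born term. As in Ref.~\cite{PS}, the
suppressed antisymmetric octet is included in $gg_{\bf 8}$. At third order
\begin{equation}
f^{(3)} = f^{(3)}_{\rm Coul}+\sum_{k=0}^6 c_k\,\Lb^k+{\cal O}(\beta\Lb^4)\, .
\label{eq:f3}
\end{equation}
The function $f^{(3)}_{\rm Coul}$ collects the inverse powers of $\beta$ and a
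term localized at threshold \cite{PS,BRF}. Our goal is $c_2$.

The Laplace transform of Eq.~(\ref{eq:sigma}) with respect to $\beta^2$, divided
by that of the prefactor, can be written as
\begin{equation}
\tilde s(y)\,K(N)\, ,\qquad y={1\over2}\ln{2\over Ne^{\gamma_E}}\, .
\label{eq:K}
\end{equation}
Here $N$ is the Laplace variable and $\tilde s$ is the renormalized eikonal soft
function \cite{BFS,CMS}. Eq.~(\ref{eq:K}) defines $K$, which contains all hard,
potential and power--suppressed effects. The $c_k$ depend only on the term of
order $N^0$ in $K$.

\section{Parton level results}

An $S$--wave pair is specified by three numbers. The first is the strength
$D={\bf T}_1\cdot{\bf T}_2$ of the Coulomb potential $\as D/r$, equal to $-C_F$
for the singlet and $C_A/2-C_F$ for the octet. The second is
$\xi=\vec\sigma_1\cdot\vec\sigma_2$, equal to $-3$ for spin zero and $1$ for
spin one. The third is $\nu$, equal to $1$ for the spin--one octet, which can
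annihilate into a gluon, and to $0$ otherwise. We find
\begin{align}
K\big|_{N^0} ={}& 1+\as k_1+\as^2(\gamma\,y+k_2)\nonumber\\
&+\as^3\Big({\kappa\over\pi}\,y^2+{\cal O}(y)\Big)+{\cal O}(\as^4)\, ,
\label{eq:Kexp}
\end{align}
where $k_{1,2}$ are constants and the two--loop logarithm is known
\cite{BCFMS,BCF,BPSW}:
\begin{equation}
\gamma = C_AD-{3-\xi\over3}D^2-{\nu\over2}D\, .
\label{eq:gamma}
\end{equation}
Our main result is the three--loop coefficient:
\begin{align}
\kappa ={}& {D^3\over6}-{4\over3}C_FD^2-{61-7\xi\over24}\,C_AD^2\nonumber\\
&-{2\over3}C_A^2|D|-{\beta_0\over2}\Big(\gamma+{\nu D\over4}\Big)\, .
\label{eq:kappa}
\end{align}
For three colors it evaluates to
\begin{align}
\kappa_{q\bar q} &= -{89\over72}-{95\over432}\beta_0\, ,\qquad
\kappa_{gg,{\bf 8}} = -{4\over3}-{2\over9}\beta_0\, ,\nonumber\\
\kappa_{gg,{\bf 1}} &= -{268\over9}+{34\over9}\beta_0\, .
\label{eq:kappanum}
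\end{align}

Combining Eq.~(\ref{eq:kappa}) with the soft function and the known lower
orders, we obtain for the reaction $q\bar q\to t\bar t+X$:
\begin{align}
c_6 &= 12945.4\, ,\nonumber\\
c_5 &= -45460.0+1618.17\,N_L\, ,\nonumber\\
c_4 &= 56386.7-5985.91\,N_L+50.5679\,N_L^2\, ,\nonumber\\
c_3 &= 9065.75+7179.00\,N_L-147.312\,N_L^2\, ,\nonumber\\
c_2 &= -13303.1-3885.77\,N_L-32.820\,N_L^2\, .
\label{eq:cqq}
\end{align}
The last line is new. The others follow from known ingredients \cite{BFKS,PS}
and are listed for completeness. For $N_L=5$,
\begin{equation}
c_2^{q\bar q}=-33552.5\, ,\qquad c_2^{gg,{\bf 8}}=-299675.5\, .
\label{eq:c2}
\end{equation}
Their precision, better than one unit, is set by the published NNLO constants.

We note that the substitution $C_F\to-D$, which turns the singlet potential
logarithm into the octet one at NNLO (annihilation aside), fails at this order.
For the $\beta_0$--independent part of $\kappa_{q\bar q}$ it would give $+59/72$
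instead of $-89/72$. Most of the difference comes from the term $C_A^2|D|$,
which describes radiative transitions between the octet and the singlet.

\section{The calculation}

\subsection{Regions and poles}

We use the expansion by regions \cite{BS} in $d=4-2\ep$ dimensions. Let
$E=\sqrt s-2m$ and $v=\sqrt{E/m}$. In the leading logarithm of $K$ at a given
order, $\ln v$, $\Lb$ and $y$ are interchangeable. A hard (h), soft (s),
potential (p) or ultrasoft (u) loop carries a factor $1$, $v^{-2\ep}$,
$v^{-2\ep}$ or $v^{-4\ep}$, respectively. We rely on three properties of the
expansion \cite{BS,BCFMS,BFS}.

(i) A soft loop is scaleless unless it is part of a potential between the top
quarks. Each potential loop gives at most one factor $1/v$.

(ii) Apart from soft loops, the expansion proceeds in steps of $v^2$. A term of
odd order carries an unpaired vector index and vanishes by rotational
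invariance.

(iii) Eikonal ultrasoft gluons couple to the total color of the pair, which
commutes with all potentials. They factorize into $\tilde s$ for every
production operator. The renormalization factor of $\tilde s$ and the collinear
counterterms remove the Sudakov poles of the hard coefficients. The one--loop
double logarithm is the same for all operators, since it depends only on the
incoming partons.

An ultrasoft loop that remains in $K$ therefore costs a factor $v^2$, and it
needs two potential loops to contribute at order $v^0$. A collinear loop is
non--zero only together with such an emission, so it first contributes at
four loops. At three loops this leaves the regions hhh, hpp, hsp, spp, ssp and
upp.

We show below that hpp, hsp and upp have at most double poles. Since $K$ is
finite, the same then holds for the two remaining groups, hhh and
spp$\,+\,$ssp. The leading poles at two and three loops are
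\begin{equation}
{\as^2\gamma\over4\ep}\big(1-v^{-4\ep}\big)
+{\as^3\over\pi\ep^2}\sum_{j=0,2,3,4}A_j\,v^{-2j\ep}\, .
\label{eq:poles}
\end{equation}
Here $A_0$ comes from hhh, $A_2$ from hpp and hsp, $A_3$ from spp and ssp, and
$A_4$ from upp. The coupling counterterms are included in $A_0$ and $A_2$.

The terms $1/\ep^2$ and $\ln v/\ep$ must cancel, so
$\sum A_j=\sum jA_j=0$. The double logarithm is $\kappa=2\sum j^2A_j$.
Eliminating $A_3$ we get
\begin{equation}
\kappa=8A_4-4A_2\, ,\qquad A_0=(A_4-A_2)/3\, .
\label{eq:consistency}
\end{equation}
Neither the three--loop hard amplitude nor the two--loop potentials are needed.

We will use one two--loop result. Let $H=\bp^2/m+\as D/r$, $h=H-E$ and
$G=h^{-1}$, and let $|0\rangle$ be the state localized at $\br=0$. Inserting the
potential $W\delta(\br)/m^2+C/(mr^2)$ multiplies $\langle0|G|0\rangle$ by one
plus a term with the pole
\begin{equation}
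-{v^{-4\ep}\over4\ep}\Big[-{\as D\over2\pi}\,W+2C\Big]\, .
\label{eq:insertion}
\end{equation}
The first part follows from the one--gluon pole $-m^2\as D/(16\pi\ep)$ of
$\langle0|G|0\rangle$. The second reflects the behavior $r^C$ of the wave
function at the origin. Both are contained in Eqs.~(2,3) of Ref.~\cite{BCFMS}.

\subsection{The hard contribution}

The ${\cal O}(\as^2)$ terms of the $S$-- and $P$--wave Coulomb functions at the
origin are finite. After the subtraction in (iii), the one--loop coefficient of
the leading production operator is finite, and those of the ${\cal O}(v^2)$
operators have at most simple poles. So do the non--eikonal collinear
counterterms. None of these can produce a double pole.

The kinetic energy, the $1/m$ potential and the spin--independent
momentum--dependent potential receive no hard corrections. Spin--orbit and
tensor forces do not act in an $S$--wave. A double pole can thus arise only
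from the contact potential. In terms of the Wilson coefficients of
non--relativistic QCD it reads:
\begin{align}
W ={}& -\pi\as D\Big(1+c_D+{2\over3}\,\xi\,c_F^2\Big)+d_{ss}-D\,d_{vs}
\nonumber\\
&-\xi\,(d_{sv}-D\,d_{vv})+\pi\nu\,\as(m)\, .
\label{eq:W}
\end{align}
With $\as=\as(\mu)$ and $\Lm=\ln(\mu^2/m^2)$, the one--loop logarithms in
Feynman gauge are \cite{Manohar,PinedaSoto}
\begin{align}
c_F&=1+{\as\over4\pi}C_A\Lm\, ,\nonumber\\
c_D&=1-{\as\over3\pi}(4C_F+C_A)\Lm\, ,\nonumber\\
d_{ss}&=\as^2C_F(C_A/2-C_F)\Lm\, ,\nonumber\\
d_{vs}&=\as^2(2C_F-5C_A/4)\Lm\, ,\nonumber\\
d_{vv}&=-\as^2C_A\Lm/4\, ,
\label{eq:wilson}
\end{align}
and $d_{sv}$ has none. The only logarithm in the annihilation term is the one
that sets its coupling to $\as(m)$ \cite{PinedaSoto}. Its absorptive part is
finite and does not affect the double poles.

Both values of $D$ satisfy $C_F(C_A/2-C_F)=D^2+2C_FD-C_AD/2$. The explicit
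logarithm in $W$ is then $\as^2w\Lm$, with
\begin{equation}
w=D\Big[{4\over3}C_F+D+{13-7\xi\over12}C_A\Big]+{\nu\beta_0\over4}\, .
\label{eq:w}
\end{equation}
The bare coefficient contains $\as^2w/\ep$, which we insert in
Eq.~(\ref{eq:insertion}). Coupling renormalization multiplies the two--loop term
of Eq.~(\ref{eq:poles}) by $1-\beta_0\as/(2\pi\ep)$. Together these give
\begin{equation}
A_2=(D\,w+\beta_0\gamma)/8\, .
\label{eq:A2}
\end{equation}

\subsection{The ultrasoft contribution}

We consider the forward amplitude at $E<0$, which combines real and virtual
corrections. We work in Coulomb gauge in the partonic c.m.\ frame. Instantaneous
ultrasoft exchange is then scaleless, and the total charge of the pair does not
couple to transverse gluons. The leading coupling of the pair is the dipole
$-g\,\br\cdot{\bf E}^at^a$, with $t^a=(T_1^a-T_2^a)/2$ \cite{pNRQCD}. At
relative order $v^2$ the gluon, of energy $k$, can be attached in three ways.

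(a) Neither end is attached to the pair. The non--eikonal remainder has the form
$\int dk\,k^{-2\ep}\langle0|(h+k)^{-1}|0\rangle$ times an angular integral. At
${\cal O}(\as^2)$ the matrix element is finite and proportional to
$(k-E)^{-1/2}$, so the $k$ integral has no pole. The angular integral has at
most a simple collinear pole. The same argument applies to the emission of an
ultrasoft quark in the $qg$ reaction.

(b) One end is attached to an incoming parton and the other to the pair. This
class includes the interference of $S$-- and $P$--wave production through a
dipole transition. The eikonal current is proportional to $1/\theta$ at small
angles and enters only once, so the angular integral is finite. The pair couples
through field strengths, so the $k$ integral gives $1/\ep$ times
\begin{equation}
\langle0|O_1^\dagger\,G\,Q\,h'^{\,n-2\ep}\,O_2|0\rangle\, ,
\label{eq:classb}
\end{equation}
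with an integer $n\ge0$. The production operators $O_{1,2}$ are polynomials in
$\bp$, and the vertex $Q$ is a polynomial in $\br$, $\bp$ and the spins. The
operator $h'=H'-E$ refers to the color state of the pair while the gluon is in
flight. Its Coulomb strength is $D'=D+\Delta$.

(c) Both ends are dipole vertices. The gluon phase space gives
${2\as\over3\pi}\int dk\,k^{3-2\ep}/(k+h')$, whose leading pole yields
\begin{equation}
\delta G=-{\as\over3\pi\ep}\sum_{R'}\omega_{R'}
\langle0|G\,\br\cdot h'^{\,3-2\ep}\,\br\,G|0\rangle\, .
\label{eq:dG}
\end{equation}
The weight $\omega_{R'}$ is the eigenvalue of $t^aP_{R'}t^a$, with $P_{R'}$ the
projector on the intermediate color state:
\begin{equation}
\begin{array}{lll}
{\bf 1}\to{\bf 8}: & \omega=C_F\, , & \Delta=C_A/2\, ,\\[1mm]
{\bf 8}\to{\bf 1}: & \omega=1/(2N_c)\, , & \Delta=-C_A/2\, ,\\[1mm]
{\bf 8}\to{\bf 8}: & \omega=(N_c^2-4)/(4N_c)\, ,\quad & \Delta=0\, .
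\end{array}
\label{eq:weights}
\end{equation}
Define $u=\as/r$, $\bn=\br\,u$ and
\begin{equation}
\bj=i(H'\br-\br H)=2\bp/m+i\Delta\,\bn\, .
\end{equation}
Since $\br|0\rangle=0$, we have $h'\br\,G|0\rangle=-i\bj\,G|0\rangle$. The
matrix element in Eq.~(\ref{eq:dG}) therefore equals
\begin{equation}
\langle0|G\,\bj^\dagger\cdot h'^{\,1-2\ep}\,\bj\,G|0\rangle\, .
\label{eq:classc}
\end{equation}

We need the poles of Eqs.~(\ref{eq:classb},\ref{eq:classc}) at
${\cal O}(\as^2)$. Replace $2\ep$ in the exponent of $h'$ by an independent
regulator $\lambda$, and call the result $M(\ep,\lambda)$. We claim that
\begin{equation}
M(\ep,\lambda)={R\over4\ep+2\lambda}+{\cal O}(1)
\label{eq:lemma}
\end{equation}
on both rays $\lambda=0$ and $\lambda=2\ep$, with the same residue $R$.

To see this, note that $M$ is an integral over three potential momenta, and that
it is infrared finite for $E<0$. After angular averaging, the integrand of any
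ultraviolet subgraph is a sum of terms of even degree, up to regulators. In
three dimensions a subgraph with one or three loops then has an odd degree of
divergence and gives no pole. The same holds for two disjoint one--loop
subgraphs. If these are joined by an energetic gluon, the remaining integral is
scaleless.

The only other subgraphs consist of one production vertex and both Coulomb
exchanges. Without the gluon their degree is at most $6-8=-2$, and emitting the
gluon from the subgraph lowers it further. If the entire gluon lies inside, the
relative factor $v^2$ raises the degree to at most zero. In that case the
subgraph contains $h'^{-\lambda}$ and behaves as
$\int d\Lambda\,\Lambda^{-1-4\ep-2\lambda}$. It has no subdivergences, so its
coefficient is analytic at $\ep=\lambda=0$. This establishes
Eq.~(\ref{eq:lemma}). The pole at $\lambda=2\ep$ is thus one half of the pole at
$\lambda=0$, where $h'$ appears with an integer power.

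Consider class (b) at $\lambda=0$. The state $O_2|0\rangle$ is a polynomial in
momentum space. The Coulomb potential acting on a polynomial gives a scaleless
integral, so $Q\,h'^{\,n}O_2|0\rangle$ is again a polynomial. Hence $M$ reduces
to $S$-- and $P$--wave Coulomb functions at the origin. These are finite at
${\cal O}(\as^2)$, and $R=0$. Interference with initial--state radiation does
not contribute to $A_4$.

In class (c) at $\lambda=0$ we insert the operator
\begin{align}
\bj^\dagger\cdot h'\bj={}&{4\over m^2}\,\bp\cdot h'\bp
+\Delta^2\,\bn\cdot h'\bn\nonumber\\
&+{2i\Delta\over m}\,(\bp\cdot h'\bn-\bn\cdot h'\bp)\, ,
\end{align}
where $h'=h+\Delta u$. A term with $h$ at either end cancels a propagator. What
is left is scaleless or proportional to $E\langle0|G|0\rangle$, and has no pole
at this order. An insertion of $Eu$ has none either. We write $\simeq$ for
equality up to such terms. Then
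\begin{align}
&\bp\cdot h\bp\simeq\tfrac12[p^i,[H,p^i]]=-2\pi\as D\,\delta(\br)\, ,
\nonumber\\
&\bp\cdot u\bp=\tfrac12\{\bp^2,u\}+\tfrac12\nabla^2u
\simeq-mDu^2-2\pi\as\delta(\br)\, ,\nonumber\\
&\bp\cdot h\bn-\bn\cdot h\bp\simeq-2iD\,\bn\cdot\nabla u=2iDu^2\, ,\nonumber\\
&\bp\cdot u\bn-\bn\cdot u\bp=-i\nabla\cdot(u\bn)=-iu^2\, ,\nonumber\\
&\bn\cdot h\bn\simeq(\partial_in_k)^2/m=2u^2/m\, .
\end{align}
The term $\bn\cdot u\bn$ is of higher order. Corrections of ${\cal O}(\ep)$ to
these identities do not change a simple pole. The sum is
\begin{equation}
\bj^\dagger\cdot h'\bj\simeq-{8\pi\as D'\over m^2}\,\delta(\br)
+{4\as^2\Delta(\Delta-2D)\over mr^2}\, .
\label{eq:U}
\end{equation}
For this potential the bracket in Eq.~(\ref{eq:insertion}) equals
$4\as^2(D-\Delta)(D-2\Delta)$.

An insertion of $\delta V$ gives $\delta G=-G\,\delta V\,G$, so
Eq.~(\ref{eq:dG}) supplies the factor $+\as/(3\pi\ep)$. By
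Eq.~(\ref{eq:lemma}), the factor $-v^{-4\ep}/(4\ep)$ becomes
$-v^{-8\ep}/(8\ep)$. We arrive at
\begin{equation}
A_4=-{\Omega\over6}\, ,\qquad
\Omega=\sum_{R'}\omega_{R'}(D-\Delta)(D-2\Delta)\, .
\label{eq:A4}
\end{equation}
For both color states Eq.~(\ref{eq:weights}) gives $\sum\omega=(C_F-D)/2$,
$\sum\omega\Delta=-C_AD/2$ and $\sum\omega\Delta^2=C_A^2|D|/4$. Therefore
\begin{equation}
\Omega={1\over2}D^2(C_F-D)+{3\over2}C_AD^2+{1\over2}C_A^2|D|\, ,
\label{eq:Omega}
\end{equation}
which is $385/432$ for the SU(3) octet. Substituting
Eqs.~(\ref{eq:A2},\ref{eq:A4}) in Eq.~(\ref{eq:consistency}) gives
Eq.~(\ref{eq:kappa}).

\section{Numerical coefficients and checks}

The soft function obeys $d\ln\tilde s/d\ln\mu=-8\Gamma y-2g$, where now
$y=\tfrac12\ln[2m/(Ne^{\gamma_E}\mu)]$ \cite{BFS,PS}. Let $C_r$ and $C_R$ be the
Casimirs of an incoming parton and of the pair. We expand
$\Gamma=\sum\Gamma_na^{n+1}$ and $g=\sum g_na^{n+1}$. The coefficients
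\cite{MVV,BFS,CMS} and the one--loop constant $s_1$ of $\tilde s$ are
\begin{align}
\Gamma_0&=4C_r\, ,\quad g_0=-2C_R\, ,\quad s_1=\pi^2C_r/3+4C_R\, ,\nonumber\\
\Gamma_1&=C_r(49.854916-4.444444N_L)\, ,\nonumber\\
\Gamma_2&=C_r(881.17370-137.39057N_L-0.592593N_L^2)\, ,\nonumber\\
g_1&=C_r(47.383552+1.954903N_L)\nonumber\\
&\quad-C_R(27.352141-2.222222N_L)\, .
\end{align}
Set $B=\Gamma_1-\beta_0g_0$, $\hat g=g_1-\beta_0s_1$ and
$\beta_1=102-38N_L/3$. Solving the evolution equation and using
Eq.~(\ref{eq:Kexp}), we find $\tilde sK|_{N^0}=\exp\sum a^n{\cal E}_n$ with
\begin{align}
{\cal E}_1={}&8\Gamma_0y^2+4g_0y+e_1\, ,\nonumber\\
{\cal E}_2={}&-\tfrac{32}{3}\beta_0\Gamma_0y^3+8By^2
+(4\hat g+16\pi^2\gamma)y+e_2\, ,\nonumber\\
{\cal E}_3={}&\tfrac{64}{3}\beta_0^2\Gamma_0y^4
-\tfrac{32}{3}(2\beta_0B+\beta_1\Gamma_0)y^3\nonumber\\
&+8\,(\Gamma_2-2\beta_0\hat g-\beta_1g_0+8\pi^2\kappa)\,y^2+{\cal O}(y)\, .
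\label{eq:exponent}
\end{align}
The Laplace transform is inverted by the rule
\begin{equation}
e^{ty}\to\big(2\beta^2e^{-\gamma_E}\big)^{t/2}
{\Gamma(3/2)\over\Gamma(3/2+t/2)}\, .
\end{equation}
Equivalently, $y^n\to\sum_k\binom{n}{k}M_k\Lb^{n-k}$ with $M_0=1$ and
\begin{align}
M_1&=0.03972077\, ,& M_2&=-0.23212281\, ,\nonumber\\
M_3&=0.07581395\, ,& M_4&=0.09003005\, .
\end{align}

The constants $e_{1,2}$ are fixed by the $\beta$--independent terms $C^{(1,2)}$
of $f^{(1,2)}$. For $q\bar q$ these are \cite{BCFMS,BCF}
\begin{align}
C^{(1)}&=16.40034-0.373830N_L\, ,\nonumber\\
C^{(2)}&=1104.08-42.9666N_L-4.28168N_L^2\, .
\end{align}
The products of ${\cal O}(\beta^2)$ Born terms with the $\as^2/\beta^2$ Coulomb
singularity are part of $C^{(2)}$, and need no separate treatment. For $q\bar q$
with $N_L=5$, the third--order term
${\cal E}_3+{\cal E}_1{\cal E}_2+{\cal E}_1^3/6$ is
\begin{align}
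&12945.383\,y^6-40454.321\,y^5+80829.525\,y^4\nonumber\\
&-85097.030\,y^3+102350.0\,y^2+{\cal O}(y)\, .
\end{align}
Table~\ref{tab:c} lists the inputs and results for all channels.

\begin{table}[t]
\begin{tabular}{c|rrr}
 & $q\bar q$ & $gg_{\bf 8}$ & $gg_{\bf 1}$\\
\hline
$C^{(1)}$ & $14.53119$ & $30.58623$ & $14.02617$\\
$C^{(2)}$ & $782.205$ & $451.252$ & $123.508$\\
$e_1$ & $25.38840$ & $53.82332$ & $36.30996$\\
$e_2$ & $998.105$ & $398.251$ & $119.075$\\
$\gamma$ & $43/108$ & $4/9$ & $-68/9$\\
$\kappa$ & $-3787/1296$ & $-82/27$ & $-22/27$\\
\hline
$c_6$ & $12945.4$ & $147456.0$ & $147456.0$\\
$c_5$ & $-37369.1$ & $-169657.6$ & $-59065.6$\\
$c_4$ & $27721.4$ & $-140833.9$ & $-286099.5$\\
$c_3$ & $41277.9$ & $524210.4$ & $349462.5$\\
$c_2$ & $-33552.5$ & $-299675.5$ & $-139826.9$
\end{tabular}
\caption{\label{tab:c} Inputs and N$^3$LO coefficients for $N_L=5$. The
constants $C^{(1,2)}$ are from Refs.~\cite{BCFMS,BCF,PS}.}
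\end{table}

We have compared our results with the literature in four ways.

First, the second--order expansion of Eq.~(\ref{eq:exponent}) for $q\bar q$
gives $910.222\Lb^4-1315.53\Lb^3+592.292\Lb^2+515.397\Lb$. This agrees with
Ref.~\cite{BCFMS} and its erratum.

Second, for $D=-C_F$ and spin $S$, the $\beta_0$--independent part of
Eq.~(\ref{eq:kappa}) is
\begin{equation}
-{3\over2}C_F^3-{41-7S(S+1)\over12}\,C_F^2C_A-{2\over3}C_FC_A^2\, .
\end{equation}
This is Eq.~(16) of Ref.~\cite{KP}. Its three color structures test separately
the coefficients of $D^2$, $D\Delta$ and $\Delta^2$ in $\Omega$.

Third, Eq.~(\ref{eq:consistency}) predicts the double pole of the three--loop
hard region. For a spin--one singlet we get
\begin{align}
A_0={}&-{5\over72}C_F^3-{1\over432}C_F^2C_A+{1\over8}C_FC_A^2\nonumber\\
&-N_L\Big({C_F^2\over54}+{C_FC_A\over36}\Big)\, .
\end{align}
All five terms agree with the inverse square of the renormalization constant of
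the vector current, Eq.~(5) of Ref.~\cite{MPSS}, which was confirmed there by a
direct three--loop calculation. The corresponding prediction for
$q\bar q\to t\bar t$ is $A_0=-13/243-95\beta_0/5184$.

Fourth, the $gg_{\bf 1}$ channel was completed in Ref.~\cite{PS} by a different
route, with explicit $P$--wave terms. Our $c_6,\dots,c_3$ agree with Eq.~(4.3b)
of that paper. It keeps a factor $1-\beta^2$ in the Born term, so for the
comparison we must add to $c_2$ the coefficient $22166.0$ of $\Lb^2/\beta^2$.
The sum is $-117661$, in agreement with Ref.~\cite{PS}.

\section{Conclusions and Outlook}

In this work we determine the coefficient of $\as^3\ln^2\beta$ in the total
cross--section for $q\bar q\to t\bar t+X$ and $gg\to t\bar t+X$. The five highest
powers of $\ln\beta$ at N$^3$LO are now known in every color channel. In the
$q\bar q$ reaction $\kappa$ contributes $-1845.7$ to $c_2$. For $\as=0.108$ and
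$\beta=0.3$ this is $-0.17\%$ of the leading Born term, so the effect on the
partonic cross--section is small. We have not evaluated hadronic
cross--sections.

The same ingredients enter the resummation of the terms
$\as^{n+1}\ln^n\beta$ in $K$, which so far was available only for the singlet
\cite{vRG}. Assuming that the correlated renormalization group of
Refs.~\cite{vRG} carries over to a colored pair,
Eqs.~(\ref{eq:insertion},\ref{eq:W},\ref{eq:U}) give for these terms
\begin{align}
\ln K=\int_1^v{dx\over x}\Big\{&\as^2(mx)\Big[C_AD-2D^2\nonumber\\
&+{16\Omega\over3\beta_0}\ln{\as(mx^2)\over\as(mx)}\Big]\nonumber\\
&-{D\over2\pi}\,\as(mx)\,W(mx)\Big\}\, ,
\end{align}
where $W$ is evaluated with the leading--logarithmic Wilson coefficients. The
expansion of this formula reproduces Eqs.~(\ref{eq:gamma},\ref{eq:kappa}). We
have established it only to that order, and our fixed--order results do not
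depend on the assumption.

The single logarithm $c_1$ of the octet channels is not fixed by pole
cancellation, and we have not computed it. It requires the two--loop $1/m$ octet
potential, the simple poles of all three ultrasoft classes, and the three--loop
soft anomalous dimension with one massive leg \cite{LS}. It is the last power of
$\ln\beta$ missing from the sum in Eq.~(\ref{eq:f3}).

\end{document}
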